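\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}

\begin{document}

\title{Locality determines the differentiable structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be finite dimensional manifolds of class $C^p$ and $C^q$, where $1\leq p,q\leq\infty$. Suppose that a homeomorphism $\vp:X\to Y$ is covered by an isomorphism, merely of sheaves of sets, between the $C^p$ maps on $X$ and the $C^q$ maps on $Y$. It is shown that $p=q$ and that $\vp$ is a $C^p$ diffeomorphism. The maps may take values in Banach spaces or in manifolds, and no algebraic, order or continuity condition is imposed. A version for Banach manifolds is also proved. It follows that the space of germs of smooth functions, regarded only as a topological space, determines a connected manifold of dimension at least two up to diffeomorphism. The spaces $C^p(X,\R^a)$ are classified under nonlinear biseparating maps. Finally, if $X$ is connected and either $\dim X\geq2$ or $p<\infty$, every nonlinear biseparating map on $C^p(X)$ is shown to be an order isomorphism up to sign.
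\end{abstract}

\maketitle

\tableofcontents

How much of the structure of a function space is needed to recover the space on which the functions live? For a compact Hausdorff space $X$, the classical theorems of Banach and Stone, Gelfand and Kolmogorov, and Kaplansky \cite{K} say that the norm, the product and the order of $C(X)$ are each sufficient. There is a parallel list for differentiable manifolds. The differentiable structure can be read from the algebra of functions (Myers \cite{M}), from its multiplicative semigroup (Mr\v{c}un and \v{S}emrl \cite{MS}; see also \cite{AFM,CC}), from the Lie algebra of vector fields (Shanks and Pursell \cite{SP}), and from the linear and disjointness structure of the vector-valued functions (Araujo \cite{A}). Results of this kind have two parts. One first shows that an isomorphism acts locally, along a homeomorphism of the underlying manifolds. One then returns to the algebraic structure to show that this homeomorphism is differentiable.

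For nonlinear maps the first part is well understood. Following F.\ and J.\ Cabello S\'anchez \cite{CC}, Leung and Tang \cite{LT} carried it out for order isomorphisms on a large class of function spaces. They asked whether an order isomorphism from $C^p(X)$ onto $C^q(Y)$ forces $p=q$, and whether its homeomorphism is of class $C^p$. Feng and Leung \cite{FL} then discarded the order. They call a bijection $T$ between spaces of vector-valued functions {\em biseparating} if, for all $f,g,w$,
\[ \{f\neq w\}\cap\{g\neq w\}=\emptyset\iff\{Tf\neq Tw\}\cap\{Tg\neq Tw\}=\emptyset. \]
They proved that this condition is equivalent to locality, and they described the biseparating maps on spaces of continuous, uniformly continuous and Lipschitz functions. Spaces of differentiable functions were singled out as more difficult and left open.

We show that the second part needs no structure at all. {\em In finite dimensions, a homeomorphism that is covered by an isomorphism of the sheaves of sets of differentiable maps is a diffeomorphism, and the two orders of differentiability agree.} This supplies the second part of all the results above at once, and the questions of \cite{LT} for such manifolds are a special case. The isomorphisms allowed here can be discontinuous and can involve derivatives; see Examples A. The closest earlier work on such general operators is Slov\'ak's nonlinear version \cite{S} of Peetre's theorem \cite{P}; see also \cite{NS}. There a local operator is shown to depend only on jets, and to be a smooth differential operator if it is assumed to preserve smooth families. Our gluing constructions follow that model, but we make no assumption on families.

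Section 1 contains the general facts about local operators. Gluing makes the Baire Category Theorem available in the absence of continuity, and averaging then produces linear operators. (Category arguments were applied to Lipschitz spaces in \cite{FL}.) When $p=\infty$, these linear operators are families of distributions, each supported at one point, and we must show that the point moves smoothly. This is deduced in Section 2 from a theorem of Joris \cite{J}. The main result is Theorem \ref{main}, which also treats Banach manifolds. By Corollary \ref{germs}, the topology of the space of germs alone determines the manifold; for instance, it distinguishes exotic spheres.

The remaining sections concern finite dimensional manifolds. Section 4 shows that, along any given function and away from a discrete set, a local isomorphism is a differential operator of finite order. This leads in Section 5 to the classification of the spaces $C^p(X,\R^a)$ under biseparating maps (Theorem \ref{classification}). In Section 6 we prove that, for real-valued functions, locality also determines the order up to reversal (Theorem \ref{scalar}).

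Two questions are not settled here.
\begin{enumerate}
\item Theorem \ref{scalar} excludes the case $\dim X=1$, $p=\infty$. Is every biseparating map of $C^\infty(\R)$ onto itself monotone? Theorems \ref{main} and \ref{classification} do cover this case.
\item In infinite dimensions we assume that there is a bump function with bounded derivatives. Can this assumption be removed? It is used only in Lemma \ref{jets}.
\end{enumerate}

\section{General framework}

Throughout, $1\leq p,q\leq\infty$, while $k,K,r,s$ are finite integers. The $p$-jet of $f$ at $x$ is $j^p_xf$, and $\Delta_\xi u(x)=u(x+\xi)-u(x)$. For real Banach spaces $G$ and $E$, let $C^p_*(G,E)$ be the Fr\'echet space of $C^p$ maps for which the norms
\[ \|f\|_r=\max_{i\leq r}\,\sup_x\|D^if(x)\|,\qquad r\leq p, \]
are finite. A {\em $C^p$ manifold} is nonempty, Hausdorff and without boundary. It is modelled on a Banach space $G\neq\{0\}$ such that $C^p_*(G,\R)$ contains a nonzero function with bounded support. Euclidean and Hilbert spaces have this property. From such a function one obtains $\beta\in C^p_*(G,\R)$ with $0\leq\beta\leq1$, $\beta=1$ near $0$ and $\beta(z)=0$ for $\|z\|\geq1/4$. We write
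\[ \beta_{x,\tau}(z)=\beta((z-x)/\tau). \]
Finite dimensional manifolds are assumed to be second countable. A {\em $C^p$ target} is a nonzero Banach space or a finite dimensional $C^p$ manifold. By Whitney's embedding theorem, every target is a submanifold of a Banach space.

Let $X$ and $M$ be a manifold and a target of class $C^p$, and let $Y$ and $M'$ be a manifold and a target of class $C^q$. A {\em local isomorphism} $T:C^p(\cdot,M)\to C^q(\cdot,M')$ {\em over} a homeomorphism $\vp:X\to Y$ is a family of bijections
\[ T:C^p(U,M)\to C^q(\vp(U),M'),\qquad U\subseteq X\text{ open}, \]
that commute with restrictions. In other words, it is an isomorphism of sheaves of sets. The first lemma is a variant of an observation in \cite{S}.

\begin{lem}\label{jets}
Let $T$ be a local isomorphism over $\vp$ and let $y=\vp(x)$. Then $j^p_xf=j^p_xg$ if and only if $j^q_yTf=j^q_yTg$.
\end{lem}

\begin{proof}
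By symmetry it is enough to assume that $j^p_xf=j^p_xg$. Work in a chart with $x=0$ and in a convex chart of $M$. Fix a unit vector $v$. By Taylor's formula, $\|\beta_{\tau v,\tau}(g-f)\|_r\to0$ as $\tau\to0$, for each $r\leq p$. Choose small $\tau_i>0$ so that $\tau_{i+1}<\tau_i/2$ and $w_i=\beta_{\tau_iv,\tau_i}(g-f)$ satisfies $\|w_i\|_{\min(i,p)}\leq2^{-i}$. The cutoffs have disjoint supports. Hence $w=f+\sum w_{2i}$ is a $C^p$ map that equals $g$ near $\tau_{2i}v$ and $f$ near $\tau_{2i+1}v$. Thus $Tw$ agrees with each of $Tf$ and $Tg$ on an open set whose closure contains $y$. By continuity of the derivatives, the three maps have the same $q$-jet at $y$.
\end{proof}

For the rest of the section we consider operators that need not be invertible. Let $H$ and $F$ be Banach spaces, let $V\subseteq H$ be open, and let $h:V\to\R^n$ be a bounded, continuous, open map. Set $\cA=C^p_*(\R^n,\R^a)$, where $n,a\geq1$. We regard polynomials as elements of $\cA$ by multiplying them by a fixed test function that equals $1$ on $h(V)$. Fix a map $S:\cA\to C^q(V,F)$ that is {\em $h$-local}: if $f=g$ near $h(y)$, then $Sf=Sg$ near $y$.

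\begin{lem}\label{glue}
Suppose that $f_m\to f$ in $\cA$ and $y\in V$. There are $m_1<m_2<\cdots$ and $y_i\to y$ such that $D^kSf_{m_i}(y_i)\to D^kSf(y)$ for all $k\leq q$.
\end{lem}

\begin{proof}
Since $h$ is open, there are $z_i\to y$ such that the points $h(z_i)$ are distinct from each other and from $h(y)$. Take disjointly supported test functions $\chi_i$ with $\chi_i=1$ near $h(z_i)$. If $m_i$ increases fast enough, $w=f+\sum\chi_{2i}(f_{m_i}-f)$ converges in $\cA$. Then $Sw=Sf_{m_i}$ near $z_{2i}$ and $Sw=Sf$ near $z_{2i+1}$. Take $y_i=z_{2i}$ and use the continuity of $D^kSw$ and $D^kSf$.
\end{proof}

An {\em $r$-ball} is a set $B=\{f\in\cA:\|f-f_0\|_r<\ep\}$, where $r\leq p$. Let $B$ be such a ball, let $W\subseteq V$ be an open ball, and let $1\leq K\leq q$. The pair $(B,W)$ is {\em $K$-bounded} if
\[ \sup\{\|D^kSf(y)\|: f\in B,\ y\in W,\ k\leq K\}<\infty. \]

\begin{prop}\label{baire}
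Let $y_0\in V$.
\begin{enumerate}
\item If $1\leq K\leq q$ and $\cO\subseteq\cA$ is open and nonempty, there is a $K$-bounded pair $(B,W)$ with $B\subseteq\cO$ and $y_0\in W$.
\item If $k\leq q$, the map $J(f)=D^kSf(y_0)$ is continuous at every point of a residual subset of $\cA$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) For large $N$, consider the set of $f$ such that $\|D^kSf(y)\|\leq N$ whenever $k\leq K$ and $\|y-y_0\|<1/N$. These sets cover $\cA$, and they are closed by Lemma \ref{glue}. By Baire's theorem, one of them contains a ball that lies in $\cO$.

\noindent(b) Fix $\ep>0$. Let $\cC_N$ be the set of $f$ such that $\|D^kSf(y)-J(f)\|\leq\ep$ whenever $\|y-y_0\|<1/N$. These sets cover $\cA$, so the union of the interiors of their closures is open and dense. If $f_m\in\cC_N$ and $f_m\to f$, then Lemma \ref{glue}, applied to subsequences, gives $\limsup\|J(f_m)-J(f)\|\leq\ep$. Now let $f$ be interior to $\ol{\cC_N}$ and let $g_m\to f$. For large $m$ we can therefore choose $f_m\in\cC_N$ so that $\|J(f_m)-J(g_m)\|\leq2\ep$ and $f_m\to f$. Hence $\limsup\|J(g_m)-J(f)\|\leq3\ep$. Let $\ep$ run through a null sequence.
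\end{proof}

\begin{prop}\label{order}
Let $(B,W)$ be $K$-bounded, where $B$ is an $r$-ball, and let $k<K$. On $B\times W$, the value $D^kSf(y)$ is a continuous function of $(f,y)$, and it depends only on $y$ and $j^r_{h(y)}f$.
\end{prop}

\begin{proof}
The maps $D^kSf$, $f\in B$, have a common Lipschitz constant $C$ on $W$. Continuity follows from this and from Lemma \ref{glue}, applied to subsequences. Suppose that $f,g\in B$ have the same $r$-jet at $t=h(y)$. Then $w=f+\beta_{t,\tau}(g-f)$ lies in $B$ for small $\tau$, and $w=g$ near $t$. If $z\in W$ and $h(z)\neq t$, then also $w=f$ near $h(z)$ for small $\tau$. So $\|D^kSg(y)-D^kSf(z)\|\leq C\|y-z\|$. Let $z\to y$.
\end{proof}

For finite $p$ much more is true. The proof divides an increment into many small ones, a device also used for Lipschitz functions in \cite[\S7]{LT}.

\begin{prop}\label{zero}
Let $p<\infty$, let $(B,W)$ be $K$-bounded, and let $f,g\in B$, $y\in W$. If $K=p+1$, or if $K=p$ and $f(h(y))=g(h(y))$, then $Sf(y)=Sg(y)$.
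\end{prop}

\begin{proof}
Call $y$ {\em steep} if there are $v\in H$ and $c>0$ with $|h(y+\tau v)-h(y)|\geq c\tau$ for all small $\tau>0$. Steep points are dense. Indeed, any ball in $V$ contains points $z$ and $z+v$ at which the first coordinate of $h$ satisfies $h_1(z+v)-h_1(z)=2c>0$. The function $h_1(z+\tau v)-c\tau$ attains its minimum over $[0,1]$ at some $\tau_0<1$, and $z+\tau_0v$ is steep.

Suppose first that $y$ is steep. Put $t=h(y)$ and $d=g-f$. Under either hypothesis, Leibniz's rule gives $\|\beta_{t,c\tau}d\|_p=O(\tau^{1-K})$ as $\tau\to0$. Let $N$ be the least integer exceeding $\tau^{1/2-K}$, and set
\[ f_i=f+\frac iNd,\qquad w_i=f_i+\frac1N\beta_{t,c\tau}d. \]
Then $\|w_i-f_i\|_p=O(\tau^{1/2})$. So, for small $\tau$, both functions lie in $B$ for all $0\leq i\leq N$. The map $Sw_i-Sf_i$ vanishes at $y+j\tau v$ for $1\leq j\leq K$, and its value at $y$ is $Sf_{i+1}(y)-Sf_i(y)$. Its $K$th difference with step $\tau v$ is $O(\tau^K)$, uniformly in $i$. Summing over $0\leq i<N$, we obtain
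\[ \|Sg(y)-Sf(y)\|=O(N\tau^K)=O(\tau^{1/2}). \]
Hence $Sf(y)=Sg(y)$.

In general, take steep points $y_m\to y$ and use the continuity in Proposition \ref{order}. When $K=p$, apply the steep case to $f$ and $g-d(h(y_m))$.
\end{proof}

\begin{lem}\label{average}
Let $(B,W)$ be $(k+K)$-bounded, where $K\geq1$, and let $f_1\in B$. Let $Z\subseteq\cA$ be a finite dimensional subspace and let $\mu$ be a bounded functional on the space of bounded $k$-linear maps from $H$ to $F$. For a test function $\rho$ supported in $\{z\in Z:f_1+z\in B\}$, put
\[ \phi(z,y)=\mu\bigl(D^kS(f_1+z)(y)\bigr),\qquad Lg(y)=\int_Z\phi(z,y)\,\partial_g\rho(z)\,dz\quad(g\in Z). \]
Then $L$ is a linear map from $Z$ into $C^K(W)$, and directional derivatives of order at most $K$ may be taken under the integral sign. If $\phi(\cdot,y)$ is constant on segments parallel to $g$, then $Lg(y)=0$.
\end{lem}

\begin{proof}
By Proposition \ref{order}, $\phi$ is continuous. Its directional derivatives in $y$ of order at most $K$ are bounded. They are Borel functions of $z$, being iterated limits of difference quotients. Dominated convergence therefore justifies differentiation under the integral sign. If $l\leq K$, $y_i\to y$ and $\mathbf v_i$ are $l$-tuples of unit vectors, then $(D^l_y\phi(z,y_i)-D^l_y\phi(z,y))(\mathbf v_i)\to0$ boundedly for each $z$. So the G\^ateaux derivatives of $Lg$ are norm continuous, and $Lg\in C^K(W)$. For the last statement, integrate first along lines parallel to $g$.
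\end{proof}

\noindent{\bf Remark}. We shall choose $\rho$ by the following observation. Let $\theta$ be a bounded Borel function on a convex open subset of $Z$ containing $0$ and $g$. If $\theta$ is continuous at these two points and $\theta(0)\neq\theta(g)$, then $\int\theta\,\partial_g\rho\neq0$ for some test function $\rho$ supported in that set. To see this, mollify $\theta$ with a narrow kernel and apply the Mean Value Theorem on the segment from $0$ to $g$.

\section{Functionals supported at a moving point}

Consider the functional $\pi\mapsto\pi(h)-h\pi'(h)$ on polynomials in $t$. It is supported at $h$, and its values at $1,t,t^2,t^3$ are $1,0,-h^2,-2h^3$. So the problem of recovering a moving support from the values of a functional includes Joris's theorem \cite{J}, which says that $h$ is smooth when $h^2$ and $h^3$ are. We need a version with finitely many derivatives. The first lemma is classical.

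\begin{lem}\label{diff}
Let $u$ be continuous on an open subset of $\R^d$. Suppose that $\Delta^m_\xi u(x)=O(|\xi|^\sigma)$ as $\xi\to0$, locally uniformly in $x$, for some $m\geq1$. Then $u$ is $C^s$ for every $s<\sigma$.
\end{lem}

\begin{proof}
Take a test function $\kappa_0$ with integral $1$, and put
\[ \kappa=\sum_{j=1}^m(-1)^{j+1}\binom mj j^{-d}\kappa_0(\cdot/j),\qquad\kappa_\ep=\ep^{-d}\kappa(\cdot/\ep). \]
The hypothesis gives $u*\kappa_\ep-u=O(\ep^\sigma)$ on compact sets. The smooth functions $v_\ep=u*\kappa_\ep*\kappa_\ep$ converge to $u$, and
\[ v_\ep-v_{2\ep}=(u*\kappa_\ep-u*\kappa_{2\ep})*(\kappa_\ep+\kappa_{2\ep}) \]
is locally $O(\ep^{\sigma-s})$ in the $C^s$ norm. Sum over $\ep=2^{-i}$.
\end{proof}

The next lemma and the method of its proof are due to the MathOverflow contributor ``fedja''; see Thilliez \cite{T}. We give a short version that uses Taylor polynomials.

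\begin{lem}\label{joris}
Let $u$ be a real function on an open interval and let $m>2s$. If $u^2$ and $u^3$ are $C^{12m}$, then $u$ is $C^s$.
\end{lem}

\begin{proof}
The function $u=(u^3)^{1/3}$ is continuous. The estimates below are uniform for $x$ in a compact set and small $\delta>0$. Put $v(z)=u(x+\delta z)$ and $\eta=\delta^{4m}$. Let $P$ and $Q$ be the Taylor polynomials of order $12m-1$ of $v^2$ and $v^3$ at $0$. On $[-1,1]$ we have $P=v^2+O(\eta^3)$ and $Q=v^3+O(\eta^3)$. All norms on polynomials of a given degree are equivalent. Hence, on the unit disc $\mathbb D$, the polynomials $P$ and $P'$ are bounded and $Q^2-P^3=O(\eta^3)$. Set
\[ R=(|P|^2+\eta^2)^{1/2},\qquad g=\ol PQ/R^2. \]
Then $|Q|\leq CR^{3/2}$, and so $g$ is bounded on $\mathbb D$. On $[-1,1]$ we have $|v|\leq CR^{1/2}$, and therefore
\[ g-v=R^{-2}\bigl(P(Q-vP)-\eta^2v\bigr)=O(\eta^{1/2}). \]
Moreover, $\ol\partial g=\eta^2Q\ol{P'}/R^4$. This vanishes if $P$ is constant. Otherwise, if $z_j$ are the zeros of $P$,
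\[ |\ol\partial g|\leq C\eta^2|P'|R^{-5/2}\leq C\eta^{1/4}|P'/P|^{3/4}\leq C\delta^m\sum_j|z-z_j|^{-3/4}. \]
Since $3/4+1<2$, the convolution of $1_{\mathbb D}\ol\partial g$ with $1/(\pi z)$ is $O(\delta^m)$ on $\mathbb D$. Subtracting it from $g$, we obtain a bounded holomorphic function $g_1$ on $\mathbb D$ with $g_1-v=O(\delta^m)$ on $(-1,1)$. Cauchy's estimates give $\Delta^m_{\pm\delta}g_1(0)=O(\delta^m)$. Thus $\Delta^m_{\pm\delta^2}u(x)=O(\delta^m)$, and Lemma \ref{diff} applies with $\sigma=m/2$.
\end{proof}

Fix $r$. In the polynomial ring $R=\R[x,\al_1,\dots,\al_r]$, put $\al_0=1$ and
\[ c_i=\sum_{j=0}^{\min(i,r)}\binom ij\al_jx^{i-j},\qquad A=\R[c_1,c_2,\dots]. \]
The following proof uses the conductor argument from the theory of seminormal rings \cite{Tr,Sw}. Ring theory was first applied to Joris's theorem by Amemiya and Masuda \cite{AM}.

\begin{lem}\label{chain}
There are $b_1,\dots,b_N\in R$ such that $x\in A[b_1,\dots,b_N]$ and $b_i^2,b_i^3\in A[b_1,\dots,b_{i-1}]$ for each $i$.
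\end{lem}

\begin{proof}
We first show that a homomorphism from $R$ into a field is determined by its restriction to $A$. Denote the images of $x,\al_j,c_i$ by the same letters. The linear functional $\Lambda$ on polynomials over the field given by $\Lambda(t^i)=c_i$ satisfies $\Lambda\pi=\sum_{j\leq r}\al_j\pi^{(j)}(x)/j!$. It annihilates the ideal generated by $(t-x)^{r+1}$. The ideals belonging to two different values of $x$ are comaximal, while $\Lambda1=1$. So $\Lambda$ determines $x$, and then also $\al_j=\Lambda((t-x)^j)$.

In particular, the origin is the only common complex zero of $c_1,c_2,\dots$. Give $x$ degree $1$ and $\al_j$ degree $j$, so that $c_i$ is homogeneous of degree $i$. By the Nullstellensatz, the ideal $(c_1,c_2,\dots)$ contains all monomials of large degree. By induction on the degree, the finitely many other monomials generate $R$ as an $A$-module.

Let $A'$ be the union of the rings $A[b_1,\dots,b_N]$ over all finite sequences with $b_i^2,b_i^3\in A[b_1,\dots,b_{i-1}]$. Such sequences can be concatenated, so $A'$ is a ring, and $b^2,b^3\in A'$ implies $b\in A'$ for $b\in R$. It follows that $b\in A'$ whenever $b^m\in A'$ for all large $m$: otherwise, consider the largest $m$ with $b^m\notin A'$. Hence the ideal $I=\{b\in R:bR\subseteq A'\}$ is radical in $R$.

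Suppose that $A'\neq R$, and let $\mathfrak p$ be a prime of $A'$ minimal over $I$. Then $\Bbbk=(A'/I)_{\mathfrak p}$ is a field of characteristic zero, and $(R/I)_{\mathfrak p}\supseteq\Bbbk$ is a reduced finite dimensional $\Bbbk$-algebra. Its dimension is the number of its $\Bbbk$-homomorphisms into an algebraic closure of $\Bbbk$. By the first paragraph, this number is $1$. Thus $(R/A')_{\mathfrak p}=0$. Since $R/A'$ is a finitely generated $A'$-module, its annihilator $I$ is not contained in $\mathfrak p$. This is a contradiction, and so $x\in R=A'$.
\end{proof}

\begin{prop}\label{moving}
Given $r$ and $s$, there are $d\geq r$ and $K\geq1$ with the following property. Let $h$ be a real function on an open interval $I$. For $y\in I$, let $\Lambda_y$ be a linear functional on the polynomials in $t$ of degree at most $d$ that vanishes on multiples of $(t-h(y))^{r+1}$ and satisfies $\Lambda_y1=1$. If $y\mapsto\Lambda_y(t^i)$ is $C^K$ for all $i\leq d$, then $h$ is $C^s$.
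\end{prop}

\begin{proof}
Choose $d\geq r$ so that the relations in Lemma \ref{chain} involve only $c_1,\dots,c_d$. Substitute $x=h(y)$ and $\al_j=\Lambda_y((t-h(y))^j)$. Then $c_i$ becomes $\Lambda_y(t^i)$, and each $b_i$ becomes a real function of $y$. If $K$ is large enough, $N$ successive applications of Lemma \ref{joris} show that $b_1,\dots,b_N$ are $C^s$. Hence so is $h$.
\end{proof}

\section{The underlying homeomorphism}

In the next two propositions, $S$ is an $h$-local operator with $n=a=1$, and $h(y_0)=0$. We assume that $S$ {\em separates jets at $y_0$}:
\begin{equation}\label{sep}
j^q_{y_0}Sf=j^q_{y_0}Sg\implies j^p_0f=j^p_0g.
\end{equation}

\begin{prop}\label{finite}
If $p<\infty$, then $q\leq p$. If $p=q<\infty$, then $h$ is $C^p$ near $y_0$.
\end{prop}

\begin{proof}
If $q>p$, take a $(p+1)$-bounded pair $(B,W)$ with $y_0\in W$. By Proposition \ref{zero}, the maps $Sf$, $f\in B$, all agree on $W$. This contradicts (\ref{sep}).

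Let $q=p$ and take a $p$-bounded pair $(B,W)$ with $y_0\in W$. By Proposition \ref{baire}(b), there are $f_1$ and $\eta>0$ such that $f_1$ and $f_1+\eta t^p$ lie in $B$ and are points of continuity of $f\mapsto j^p_{y_0}Sf$. Let $Z$ be the space of polynomials of degree at most $p$. By (\ref{sep}), there are $l\leq p$, $v\in H$ and $\mu\in F^*$ such that
\[ \theta(z)=\mu\bigl(D^lS(f_1+z)(y_0)(v,\dots,v)\bigr) \]
takes different values at $0$ and $\eta t^p$. Apply Lemma \ref{average} with $k=0$, choosing $\rho$ by the remark after it. We obtain a linear map $L:Z\to C^p(W)$ with $j^p_{y_0}L(t^p)\neq0$. By Proposition \ref{zero}, $Lg(y)=0$ whenever $g(h(y))=0$. Therefore
\[ L(t^i)=h^i\,L1,\qquad 0\leq i\leq p. \]

Suppose that $L1(y_0)=0$. We claim that $L(t^i)=o(\|y-y_0\|^i)$ for all $i\leq p$. This is clear for $i=0$. If it holds for some $i<p$, then $L(t^i)=O(\|y-y_0\|^{i+1})$ by Taylor's formula, and multiplying by $h=o(1)$ gives the claim for $i+1$. The case $i=p$ contradicts the choice of $L$. Thus $L1(y_0)\neq0$, and $h=Lt/L1$ is $C^p$ near $y_0$.
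\end{proof}

\begin{prop}\label{infinite}
If $p=q=\infty$, then for each $s$ there is a neighborhood of $y_0$ such that $h\circ\gamma$ is $C^s$ for every smooth curve $\gamma$ in that neighborhood.
\end{prop}

\begin{proof}
All balls $W$ in this proof contain $y_0$.

\medskip
\noindent\underline{Claim}. There are $k$ and a nonempty open set $\cO\subseteq\cA$ such that $f\mapsto D^kSf(y_0)$ is not constant on any ball in $\cO$.
\medskip

Suppose otherwise. Let $\cU_k$ be the union of those balls on which $j^k_{y_0}Sf$ is constant and which belong to a $(k+1)$-bounded pair. By Proposition \ref{baire}(a), each $\cU_k$ is open and dense. Take a $1$-bounded pair $(B,W)$, where $B$ is an $r$-ball, and choose $f\in B\cap\bigcap_k\cU_k$. Choose $\eta>0$ so that $g=f+\eta t^{r+1}\in B$, and put
\[ g_y=g-\eta(t-h(y))^{r+1}. \]
Then $g_y\to f$ in $\cA$ as $y\to y_0$, and $g_y$ has the same $r$-jet as $g$ at $h(y)$. By Proposition \ref{order}, $Sg(y)=Sg_y(y)$ for $y$ near $y_0$. Fix $k$. For $y$ near $y_0$, the functions $g_y$ and $f$ lie in one fixed ball from the definition of $\cU_k$. Taylor's formula then gives
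\[ Sg(y)-Sf(y)=Sg_y(y)-Sf(y)=O(\|y-y_0\|^{k+1}). \]
As $k$ is arbitrary, $j^\infty_{y_0}Sg=j^\infty_{y_0}Sf$. This contradicts (\ref{sep}) and proves the claim.

Now take a $(k+1)$-bounded pair $(B_1,W_1)$ with $B_1\subseteq\cO$, and let $r$ be such that $B_1$ is an $r$-ball. Obtain $d$ and $K$ from Proposition \ref{moving} for this $r$ and the given $s$. Then take a $(k+K)$-bounded pair $(B_2,W_2)$ with $B_2\subseteq B_1$ and $W_2\subseteq W_1$. By Proposition \ref{order} for the larger pair, $D^kSf(y)$ depends only on $y$ and $j^r_{h(y)}f$ on $B_2\times W_2$.

Let $f_1\in B_2$ and let $Z$ be the space of polynomials of degree at most $d+r$. By the claim, there are arbitrarily small $z\in\cA$ with $D^kS(f_1+z)(y_0)\neq D^kSf_1(y_0)$. Replacing $z$ by its Taylor polynomial of order $r$ at $0$, we may take $z\in Z$. Lemma \ref{average} and the remark after it give a linear map $L:Z\to C^K(W_2)$ such that $g\mapsto Lg(y_0)$ is nonzero, and $Lg(y)=0$ whenever $(t-h(y))^{r+1}$ divides $g$. In particular, $L(t^m)(y_0)\neq0$ for some $m\leq r$. For $y$ near $y_0$ and $\deg\pi\leq d$, set
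\[ \Lambda_y\pi=\frac{L(t^m\pi)(y)}{L(t^m)(y)}. \]
Proposition \ref{moving} applies to these functionals along $\gamma$.
\end{proof}

Recall that a map $\psi$ between open subsets of Banach spaces is $C^\infty$ provided that $\ell\circ\psi\circ\gamma$ is smooth for every smooth curve $\gamma$ and every bounded linear functional $\ell$. This is Boman's theorem \cite{B} in finite dimensions; for the general case see \cite[2.14, 3.18 and 4.11]{KM}.

\begin{thm}\label{main}
Let $X$ and $Y$ be manifolds of class $C^p$ and $C^q$, and let $M$ and $M'$ be targets of the respective classes. Suppose that there is a local isomorphism $T:C^p(\cdot,M)\to C^q(\cdot,M')$ over a homeomorphism $\vp:X\to Y$. Then $p=q$, and $u\mapsto u\circ\vp^{-1}$ maps $C^p(U,\R)$ onto $C^p(\vp(U),\R)$ for every open $U\subseteq X$. If $X$ is finite dimensional, or if $p=\infty$, then $\vp$ is a $C^p$ diffeomorphism.
\end{thm}

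\begin{proof}
Fix $x_0\in X$ and put $y_0=\vp(x_0)$. Let $u$ be a real $C^p$ function near $x_0$ with $u(x_0)=0$ and $Du(x_0)\neq0$. Restrict it to a neighborhood on which it is bounded and has no critical points, and whose image $V$ under $\vp$ lies in a chart. Then $h=u\circ\vp^{-1}:V\to\R$ is bounded, continuous and open. Let $\iota:\R\to M$ be a $C^p$ embedding onto an open segment in a chart, and regard $M'$ as a submanifold of a Banach space $F$. The operator
\[ S:C^p_*(\R,\R)\to C^q(V,F),\qquad Sf=T(\iota\circ f\circ u), \]
is $h$-local. Locally, $\iota$ has a $C^p$ left inverse and $u$ has a $C^p$ right inverse. So Lemma \ref{jets} shows that $S$ satisfies (\ref{sep}).

Proposition \ref{finite} excludes $p<q$, and by symmetry $p=q$. Every real $C^p$ function near $x_0$ is a constant plus a difference of two functions $u$ of the above kind, and $x_0$ is arbitrary. If $p<\infty$, Proposition \ref{finite} therefore shows that composition with $\vp^{-1}$ preserves real $C^p$ functions. In finite dimensions we apply this to coordinate functions and find that $\vp^{-1}$ is $C^p$. If $p=\infty$, Proposition \ref{infinite} shows that $u\circ\vp^{-1}\circ\gamma$ is smooth for all smooth functions $u$ and curves $\gamma$, and so $\vp^{-1}$ is smooth. The same arguments apply to $\vp$. Note that $Y$ is locally compact, hence finite dimensional, when $X$ is.
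\end{proof}

The theorem is local, so it applies equally to sections of locally trivial bundles with fibers $M$ and $M'$.

\medskip

\noindent{\bf Examples A}. Let $X=Y=\R$. The first three examples are local isomorphisms over the identity. They show that $T$ itself need not be as regular as $\vp$.
\begin{enumerate}
\item On $C^\infty(\cdot,\R^2)$, the map $(f,g)\mapsto(f,g+f')$ does not act pointwise.
\item Put $Ef(x)=\beta(f(x)^4/x^2)$ for $x\neq0$, with $\beta$ smooth. If $f$ is $C^p$ near $0$, then $Ef$ is constant on a punctured neighborhood of $0$. The constant is $1$ if $f(0)=0$ and is $0$ otherwise, and we take it as $Ef(0)$. Then $(f,g)\mapsto(f,g+Ef)$ is a discontinuous local isomorphism of $C^p(\cdot,\R^2)$. For discontinuous superposition operators of this kind, see \cite{AZ}.
\item For smooth maps into the projective line, take $[f:g]\mapsto[xf:g]$, cancelling a factor $x$ if $g(0)=0$. This preserves the orientation of the target for $x>0$ and reverses it for $x<0$.
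\item Theorem \ref{main} fails for real analytic functions. Each analytic germ on $\R$ continues to a unique maximal interval, and each nonempty open interval is the maximal interval of exactly $2^{\aleph_0}$ functions. Given any homeomorphism $\vp$ of $\R$, match the functions with maximal interval $I$ bijectively with those with maximal interval $\vp(I)$. This defines an isomorphism of sheaves of sets over $\vp$.
\end{enumerate}

One can even forget the projection of the sheaf to its base. Let $\cG^p(X)$ be the set of all germs $[f]_x$ of real $C^p$ functions on $X$. It carries the usual topology, with basic open sets $\{[f]_x:x\in U\}$ for $f\in C^p(U,\R)$.

\begin{cor}\label{germs}
Let $X$ and $Y$ be connected manifolds of class $C^p$ and $C^q$, of finite dimension at least $2$. If $\Theta:\cG^p(X)\to\cG^q(Y)$ is a homeomorphism, then $p=q$ and $\Theta$ covers a $C^p$ diffeomorphism from $X$ onto $Y$.
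\end{cor}

\begin{proof}
Let $\xi_f(x)\in Y$ be the base point of $\Theta([f]_x)$. Each $\xi_f$ is a local homeomorphism. We show that $\xi_f(x)=\xi_g(x)$ for all $f$ and $g$. Take a coordinate ball $U$ about $x$ on which $f$ and $g$ are defined and $\xi_f$ is injective. Let $D\subseteq U$ be a smaller closed ball about $x$. Choose $w\in C^p(U,\R)$ equal to $g$ near $x$ and to $f$ outside $D$. Define $\kappa:Y\to Y$ to be $\xi_w\circ\xi_f^{-1}$ on $\xi_f(U)$ and the identity outside $\xi_f(D)$. It is a proper local homeomorphism, hence a covering map. Since $\dim Y\geq2$, loops can be pushed off $\xi_f(D)$. So $\kappa$ is surjective on the fundamental group and is therefore injective. Thus $\kappa$ maps $\xi_f(D)$ into itself, and $\xi_g(x)=\kappa(\xi_f(x))\in\xi_f(D)$. Now shrink $D$ to $x$.

It follows that $\Theta$ covers a continuous map $\vp:X\to Y$. By symmetry $\vp$ is a homeomorphism. The continuous sections of $\cG^p(X)$ are the $C^p$ functions, so $\Theta$ induces a local isomorphism over $\vp$. Apply Theorem \ref{main}.
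\end{proof}

\section{Local structure in finite dimensions}

In view of Theorem \ref{main}, we now let $X$ be an open ball in $\R^n$ and consider a local isomorphism $T:C^p(\cdot,\R^a)\to C^p(\cdot,\R^b)$ over the identity. By Lemma \ref{jets}, $T$ acts bijectively on $p$-jets. The results of Section 1 apply, with $h$ the inclusion of $X$ in $\R^n$.

Fix $f\in C^p(X,\R^a)$ and $x_0\in X$. For $1\leq r\leq p$ and small $0<\ep<1$, the {\em cusp at $(x_0,f)$ of order $r$ and size $\ep$} is the set of jets $j^p_xg$ such that
\[ 0<|x-x_0|<\ep,\qquad\|D^i(g-f)(x)\|<\ep|x-x_0|^{r-i}\quad(0\leq i\leq r). \]
Similar neighborhoods occur in \cite{S}. A cusp shrinks when $r$ increases or $\ep$ decreases, and its fiber over each point $x$ is convex.

\begin{lem}\label{cusp}
For each cusp $\Gamma'$ at $(x_0,Tf)$ there is a cusp $\Gamma$ at $(x_0,f)$ with $T\Gamma\subseteq\Gamma'$.
\end{lem}

\begin{proof}
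We may assume that $x_0=0$, $f=0$ and $Tf=0$. Suppose that the lemma fails, and put $r_i=\min(i,p)$. For any small $\ep_i>0$, the cusp of order $r_i$ and size $\ep_i$ contains a jet $j^p_{x_i}g_i$ whose image is not in $\Gamma'$. Let $\pi_i$ be the Taylor polynomial of order $r_i$ of $g_i$ at $x_i$, and set
\[ w_i=\beta_{x_i,|x_i|}\pi_i+\beta_{x_i,\tau_i}(g_i-\pi_i). \]
In the norm $\|\cdot\|_{r_i}$, the first term is at most $C_i\ep_i$, where $C_i$ does not depend on $\ep_i$ or on the chosen jet. The second term tends to $0$ with $\tau_i$. So we can choose $\ep_i$, the jet, and $\tau_i<|x_i|$ inductively so that $|x_i|<|x_{i-1}|/2$ and $\|w_i\|_{r_i}\leq2^{-i}$. Then $w=\sum w_i$ is $C^p$, equals $g_i$ near $x_i$, and has zero $p$-jet at $0$. By Lemma \ref{jets}, $j^p_0Tw=0$. Taylor's formula now gives $j^p_{x_i}Tw\in\Gamma'$ for large $i$, a contradiction.
\end{proof}

\begin{prop}\label{operator}
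There are $r\geq0$ and a cusp $\Gamma$ at $(x_0,f)$ such that
\[ Tg(x)=P(j^r_xg)\quad\text{whenever }j^p_xg\in\Gamma, \]
where $P$ is continuous on an open set of $r$-jets. If $p<\infty$, we may take $r=0$. If $p=\infty$, then for any $s$ we can make $P$ of class $C^s$ by shrinking $\Gamma$, without changing $r$.
\end{prop}

\begin{proof}
Suppose that a cusp $\Gamma$ of order $r$ is mapped into a cusp of order $K$, and let $j^p_xg\in\Gamma$ with $g\in\cA$. There are an $r$-ball $B$ about $g$ and a small ball $W$ about $x$ such that all jets over $W$ of members of $B$ lie in $\Gamma$. The pair $(B,W)$ is then $K$-bounded.

Use Lemma \ref{cusp} to find such a $\Gamma$, with $K=p$ if $p<\infty$ and with $K=1$ otherwise. By Proposition \ref{order}, $Tg(x)$ is locally constant, hence constant, along any segment of functions whose jets at $x$ lie in $\Gamma$ and agree to order $r$. If $p<\infty$, Proposition \ref{zero} allows us to replace $r$ by $0$ here. This defines $P$. The pairs $(x,\pi)$, with $\pi$ a polynomial of degree at most $r$, serve as coordinates for the jets $j^r_x(g+\pi)$. In these coordinates $P$ is
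\[ u(x,\pi)=T(g+\pi)(x), \]
which is continuous by Proposition \ref{order}.

Let $p=\infty$ and $K>(2r+1)s$. Shrink $\Gamma$ so that it is mapped into a cusp of order $K$, and take a $K$-bounded pair about a given jet of $\Gamma$ as above. Then
\begin{equation}\label{xdiff}
\sum_{j=0}^K(-1)^j\binom Kj u(x+j\xi,\pi_0)=O(|\xi|^K),
\end{equation}
uniformly for $x$ near the given point and for small polynomials $\pi_0$ of degree at most $3r+1$. Let $\omega$ be the polynomial of degree $2r+1$ such that $\omega-1$ has zero $r$-jet at $0$ and $\omega$ has zero $r$-jet at $1$. Given a small $\pi\neq0$ of degree at most $r$, put
\[ \tau=(N\|\pi\|)^{1/(2r+1)},\qquad\pi_j(z)=\omega\Bigl(\frac{z_1-x_1}{j\tau}\Bigr)\pi(z)\quad(1\leq j\leq K). \]
The $r$-jet of $\pi_j$ equals that of $\pi$ at $x$ and is zero at $x+j\tau e_1$. Also $\|\pi_j\|\leq C/N$ once $\tau\leq1$. So if the constant $N$ is large, (\ref{xdiff}) applies with $\xi=\tau e_1$ to $\pi_0+\sum_{j\in I}\pi_j$, for every $I\subseteq\{1,\dots,K\}$. Multiply by $(-1)^{|I|}$ and sum over $I$. For $j\geq1$, the terms at $x+j\tau e_1$ cancel, since they do not depend on whether $j\in I$. What remains is
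\[ \sum_{i=0}^K(-1)^i\binom Ki u(x,\pi_0+i\pi)=O\bigl(\|\pi\|^{K/(2r+1)}\bigr). \]
Finally, $\Delta_{(\xi,\pi)}$ is the sum of $\Delta_{(\xi,0)}$ and a translate of $\Delta_{(0,\pi)}$. Each term in the expansion of its $2K$th power contains the $K$th power of one of these two operators. Lemma \ref{diff}, with $\sigma=K/(2r+1)$, shows that $u$ is $C^s$.
\end{proof}

\begin{prop}\label{rank}
We have $a=b$.
\end{prop}

\begin{proof}
Let $P$ and $Q$ represent $T$ and $T^{-1}$ on cusps $\Gamma$ and $\Gamma'$ as in Proposition \ref{operator}, with $T\Gamma\subseteq\Gamma'$. If $p<\infty$, then $Q(x,P(x,t))=t$. So an open subset of $\R^a$ injects continuously into $\R^b$, and $a\leq b$ by invariance of domain.

If $p=\infty$, let $Q$ have order $r$ and be of class $C^1$. Fix $k$ and a point $x\neq x_0$ close to $x_0$. By Propositions \ref{baire} and \ref{order}, the open set $\{g\in\cA:j^\infty_xg\in\Gamma\}$ contains a ball on which $g\mapsto j^{k+r}_xTg$ is continuous. If $g_1$ and $g_2$ in this ball have the same image, then $j^r_zTg_1-j^r_zTg_2=O(|z-x|^{k+1})$. Applying $Q$, we find that $j^k_xg_1=j^k_xg_2$. The map is therefore injective on small perturbations of the center of the ball by polynomials of degree at most $k$. Invariance of domain gives
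\[ a\binom{n+k}n\leq b\binom{n+k+r}n. \]
Letting $k\to\infty$, we get $a\leq b$. In both cases $b\leq a$ by symmetry.
\end{proof}

The next proof ends with the standard argument for invertible linear operators; compare \cite[Lemma A.7]{AFM}.

\begin{prop}\label{point}
Let $a=b=1$. On some cusp at $(x_0,f)$ we have $Tg(x)=P(x,g(x))$, where $P$ is continuous and is strictly monotone in the second variable.
\end{prop}

\begin{proof}
It suffices to show that we may take $r=0$ in Proposition \ref{operator}. The same then holds for $T^{-1}$, and the identity $Q(x,P(x,t))=t$ on a smaller cusp gives strict monotonicity. So let $p=\infty$. Represent $T$ and $T^{-1}$ by functions $P$ and $Q$ of a common order $r$ and of class $C^{r+1}$, on cusps with $T\Gamma\subseteq\Gamma'$. Let $j^\infty_xg\in\Gamma$. Differentiating $T^{-1}T(g+\la w)=g+\la w$ at $\la=0$ gives $L'Lw=w$ near $x$, for all smooth $w$. Here $L$ and $L'$ are scalar linear differential operators of order at most $r$. Their coefficients are the partial derivatives of $P$ and $Q$ in the jet variables, taken along $g$ and $Tg$, and are of class $C^r$.

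On a dense open set both operators have locally constant order. There the product of their principal symbols is nonzero and is the principal symbol of the identity, so both orders are zero. By continuity, $L$ has order zero at $x$. Thus, throughout $\Gamma$, the partial derivatives of $P$ in the jet variables of positive order vanish. The result follows because the fibers of $\Gamma$ are convex.
\end{proof}

\section{Comparing function spaces under biseparating maps}

From now on, $X$ and $Y$ are finite dimensional manifolds of class $C^p$ and $C^q$. Every open subset of $X$ has the form $\{f\neq0\}$ with $f$ of class $C^p$, and disjoint closed sets are separated by $C^p$ functions. So the spaces below are basic and compatible in the sense of \cite{FL}, and \cite[Theorem 2.8]{FL} takes the following form. For every biseparating map $T:C^p(X,\R^a)\to C^q(Y,\R^b)$, there is a bijection $\theta$ between the regular closed subsets of $X$ and those of $Y$, preserving inclusion in both directions, such that $f=g$ on $U$ if and only if $Tf=Tg$ on $\theta(U)$. We pass from sets to points in the manner of \cite{FL}.

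\begin{lem}\label{bisep}
Every biseparating map $T:C^p(X,\R^a)\to C^q(Y,\R^b)$ is induced by a local isomorphism over a homeomorphism $\vp:X\to Y$.
\end{lem}

\begin{proof}
If $U$ and $U'$ are disjoint regular closed sets, some function agrees on $U$ and $U'$ with the preimages of two different constants. So $\theta(U)$ and $\theta(U')$ are disjoint. Likewise, $\theta^{-1}$ preserves disjointness.

Let $(U_i)$ be a decreasing base of regular closed neighborhoods of $x\in X$. Suppose that $\bigcap\theta(U_i)=\emptyset$. After passing to a subsequence, there are distinct points $y_i\in\theta(U_i)$ with no accumulation point. Take disjoint regular closed sets $V$ and $V'$ containing the even and the odd terms respectively. Both $\theta^{-1}(V)$ and $\theta^{-1}(V')$ meet every $U_i$ and hence contain $x$, which is impossible.

So there exists $y\in\bigcap\theta(U_i)$. By the same reasoning, $x\in\theta^{-1}(V)$ for every regular closed set $V$ containing $y$. It follows that $y$ is unique; call it $\vp(x)$. It also follows that the map constructed in this way from $\theta^{-1}$ is inverse to $\vp$, and that $\theta(U)=\vp(U)$ for all $U$. Every closed set is an intersection of regular closed sets, so $\vp$ is a homeomorphism. Finally, every germ is the germ of a global function. Thus $T$ induces bijections of germs, and these define a local isomorphism.
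\end{proof}

\begin{thm}\label{classification}
Let $a,b\geq1$. There is a biseparating map from $C^p(X,\R^a)$ onto $C^q(Y,\R^b)$ if and only if $p=q$, $a=b$, and $X$ and $Y$ are $C^p$ diffeomorphic. The homeomorphism underlying any such map is a $C^p$ diffeomorphism.
\end{thm}

\begin{proof}
Given a biseparating map, Lemma \ref{bisep} and Theorem \ref{main} show that $p=q$ and that $\vp$ is a diffeomorphism. Identify $X$ with $Y$ by $\vp$ and apply Proposition \ref{rank} in a chart. Conversely, composition with a diffeomorphism is biseparating.
\end{proof}

\section{Recovering the order}

For the two lemmas below, $X$ is an open ball in $\R^n$ and $T$ is a local isomorphism of $C^p(\cdot,\R)$ over the identity. Say that $x$ is {\em regular for} $f\in C^p(X)$ if there are $r\leq p$ and $\ep>0$ such that
\[ Tg(z)=P(z,g(z))\quad\text{whenever }|z-x|<\ep\text{ and }\max_{i\leq r}\|D^i(g-f)(z)\|<\ep, \]
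with $P$ continuous and strictly monotone in the second variable. The {\em sign} of $(x,f)$ is positive or negative according as $P$ is increasing or decreasing in that variable. Regularity and sign persist under small changes of $x$ and of the $r$-jet of $f$. By Proposition \ref{point}, the points that are not regular for a given $f$ form a closed discrete set.

\begin{lem}\label{sign}
If $n\geq2$ or $p<\infty$, then all regular pairs have the same sign.
\end{lem}

\begin{proof}
Fix $f$. If $n\geq2$, its regular points form a connected set, so the sign does not depend on $x$. Suppose that $n=1$ and $p<\infty$, and let $x_0\in X$. Take a cusp as in Proposition \ref{point} that is mapped into a cusp of order $p$. For small $\eta>0$, the jets of $g=f+\eta(x-x_0)^p$ at points $x\neq x_0$ near $x_0$ lie in this cusp. Hence $Tg-Tf=O(|x-x_0|^p)$. By Lemma \ref{jets}, $Tg-Tf$ has a nonzero $p$-jet at $x_0$. So $(Tg-Tf)/(g-f)$ has a nonzero limit at $x_0$, and the signs on the two sides of $x_0$ agree.

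In both cases the sign depends only on $f$. It is locally constant along each segment in $C^p(X)$, hence constant.
\end{proof}

The exceptional points move with $f$, and along a segment of functions they might sweep out an open set. We control their effect by integrating over $x$.

\begin{lem}\label{monotone}
If all regular pairs have positive sign, then $f\leq g$ implies $Tf\leq Tg$.
\end{lem}

\begin{proof}
Let $W$ be an open ball with $\ol W\subseteq X$. For $\la\in\R$, put
\[ f_\la=f+\la(g-f),\qquad u_\la=Tf_\la,\qquad m(\la)=\int_W\arctan u_\la(x)\,dx. \]
It suffices to show that $m$ is nondecreasing, since the inequalities $m(0)\leq m(1)$ for all $W$ give $Tf\leq Tg$. After multiplying by a cutoff, we may assume that $f,g\in\cA$. If $\la_i\to\la$, then $u_{\la_i}(x)\to u_\la(x)$ whenever $x$ is regular for $f_\la$. So $m$ is continuous, by dominated convergence.

Let $E_N$ be the set of $\la$ for which there are $x_1,\dots,x_N\in\ol W$ such that
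\begin{equation}\label{EN}
u_{\la+\eta}(x)\geq u_\la(x)\quad\text{if }0<\eta<\tfrac1N,\ x\in W,\ \min_i|x-x_i|>N\eta^{1/\min(N,p)}.
\end{equation}
These sets cover $\R$. Indeed, only finitely many points $x_i\in\ol W$ are not regular for $f_\la$. At each of them take a cusp as in Proposition \ref{point}, of order $r_i$ and size $\ep_i$. The jet of $f_{\la+\eta}$ at $x$ lies in this cusp if $C\eta^{1/r_i}<|x-x_i|<\ep_i$, and then $u_{\la+\eta}(x)\geq u_\la(x)$. Outside the balls $B(x_i,\ep_i)$, the inequality holds on $\ol W$ for all small $\eta$, by regularity and compactness.

Each $E_N$ is closed. To see this, take a sequence in $E_N$ converging to $\la$, and pass to a subsequence along which the points $x_1,\dots,x_N$ converge. For fixed $\eta$, the inequality passes to the limit at those $x$ that are regular for both $f_\la$ and $f_{\la+\eta}$. It extends to the other admissible $x$ by continuity.

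Let $\Sigma$ be the closed set of $\la$ that have no neighborhood on which $m$ is nondecreasing, and suppose that $\Sigma\neq\emptyset$. By Baire's theorem, there are an open interval $I$ and an integer $N$ with $\emptyset\neq I\cap\Sigma\subseteq E_N$. Put $r=\min(N,p)$. By Lemma \ref{glue}, the sets $\{\la:\|u_\la\|_{C^r(W)}\leq C\}$ are closed. Using Baire's theorem again and shrinking $I$, we may assume that the functions $u_\la$, $\la\in I\cap\Sigma$, are bounded in $C^r(W)$.

Suppose that $\la,\la+\eta\in I\cap\Sigma$, with $\eta>0$ small. Set
\[ w=\arctan u_{\la+\eta}-\arctan u_\la,\qquad\delta=N\eta^{1/r}. \]
The function $w$ is bounded in $C^r(W)$ independently of $\la$ and $\eta$. If $x\in W$ and $R$ is small, then $W\cap B(x,R)$ contains a ball of radius $R/2$. On that ball, compare $w$ with its Taylor polynomial of order $r-1$ at $x$, and use the equivalence of norms on such polynomials. This gives
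\[ \sup_W|w|\leq C\Bigl(R^{-n}\int_W|w|+R^r\Bigr). \]
By (\ref{EN}), the negative part $w^-$ vanishes outside $N$ balls of radius $\delta$. Taking $R=A\delta$, we obtain
\[ \int_Ww^-\leq C'\Bigl(A^{-n}\int_W|w|+A^r\delta^{n+r}\Bigr), \]
with $C'$ independent of $A$. Fix $A$ so that $C'A^{-n}\leq1/2$. Then
\[ m(\la+\eta)-m(\la)=\int_W|w|-2\int_Ww^-\geq-C''\eta^{1+n/r}. \]

So the upper right Dini derivative of $m$ is nonnegative at each $\la\in I$ that is a limit from the right of points of $\Sigma$. For any other $\la\in I$, some interval $(\la,\la+\eta)$ misses $\Sigma$, and $m$ is nondecreasing on its closure. Thus the Dini derivative is nonnegative throughout $I$. As $m$ is continuous, it is nondecreasing on $I$. This contradicts $I\cap\Sigma\neq\emptyset$.
\end{proof}

\begin{thm}\label{scalar}
Let $X$ and $Y$ be finite dimensional manifolds of class $C^p$ and $C^q$. Assume that $X$ is connected, and that $\dim X\geq2$ or $p<\infty$. For a bijection $T:C^p(X)\to C^q(Y)$, the following are equivalent.
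\begin{enumerate}
\item $T$ is biseparating.
\item $T$ or $-T$ is an order isomorphism.
\item $p=q$, and there are a $C^p$ diffeomorphism $\vp:X\to Y$ and homeomorphisms $\Phi(y,\cdot)$ of $\R$ such that $Tf(y)=\Phi(y,f(\vp^{-1}(y)))$ for all $f$ and $y$.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\implies$(b). By Lemma \ref{bisep} and Theorem \ref{main}, we may assume that $X=Y$, $p=q$ and $T$ is a local isomorphism over the identity. Lemma \ref{sign} assigns a sign to each coordinate ball, and overlapping balls have the same sign. Since $X$ is connected, we may replace $T$ by $-T$ if necessary and assume that all signs are positive. By Lemma \ref{monotone}, $T$ preserves order. In the same way, $T^{-1}$ either preserves or reverses order. It cannot reverse order because $T$ preserves it.

\noindent(b)$\implies$(c). We may assume that $T$ is an order isomorphism. The spaces $C^p(X)$ and $C^q(Y)$ are near vector lattices in the sense of \cite{LT}, and membership in them is a local condition. So \cite[Theorem 4.3]{LT} gives a homeomorphism $\vp$ such that $f\leq g$ on an open set $U$ if and only if $Tf\leq Tg$ on $\vp(U)$. Hence $T$ induces a local isomorphism, and Theorem \ref{main} shows that $p=q$ and that $\vp$ is a diffeomorphism.

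The pointwise formula is obtained as in \cite[Proposition 4.4]{LT}. Suppose that $f(x)=g(x)$, and put $y=\vp(x)$. Choose $w$ with the same value at $x$ whose derivative at $x$ in some direction exceeds those of $f$ and $g$. Then $x$ lies in the closures of both $\{w>\max(f,g)\}$ and $\{w<\min(f,g)\}$. It follows that $Tf(y)=Tw(y)=Tg(y)$. So $Tf(y)=\Phi(y,f(x))$ for a nondecreasing function $\Phi(y,\cdot)$. The same argument for $T^{-1}$ shows that this function is a bijection of $\R$, hence a homeomorphism.

\noindent(c)$\implies$(a). The formula gives $\{Tf\neq Tw\}=\vp(\{f\neq w\})$ for all $f$ and $w$.
\end{proof}

\noindent{\bf Remark}. The restriction on $\dim X$ and $p$ enters only through Lemma \ref{sign}. By Examples A(c), the analogue of that lemma for circle-valued functions is false when $\dim X=1$ and $p=\infty$.

\end{document}
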